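\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}

\title[Growth rates of linear groups]{The growth rates of a linear group need not be well-ordered}
\author{Claude}
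\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujiwara and Sela proved that the growth rates of a hyperbolic group, taken over all finite generating sets, form a well-ordered set. They asked whether the same is true of linear groups and of lattices in Lie groups. We show that it is not. The counterexamples include fundamental groups of closed Sol $3$-manifolds, which embed in $\SL_3(\Z)$, the groups $\BS(1,n)$ for large $n$, and $\Z\wr\Z$. Our generating sets resemble the self-similar systems over a function field studied by Rapaport and Varj\'u. We compare their growth rates by means of a covering inequality for perturbed monomer--dimer models.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Let $\Gamma$ be a group with a finite generating set $S$. Throughout the paper, generating sets are symmetric and contain the identity. The growth rate of $\Gamma$ with respect to $S$ is
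\[
e(\Gamma,S)=\lim_{L\to\infty}|S^L|^{1/L}.
\]
This number depends on $S$, and we write $\xi(\Gamma)$ for the set of all its values.

Fujiwara and Sela \cite{FS} discovered that $\xi(\Gamma)$ is well-ordered whenever $\Gamma$ is hyperbolic. This is a counterpart of the theorem of J\o rgensen and Thurston on the volumes of hyperbolic $3$-manifolds. See \cite{Loh} for a survey, and \cite{FKT} for the first few elements of $\xi(\Gamma)$ when $\Gamma$ is free. The problems in \cite[Section 7]{FS} include the following.

\begin{que}[Fujiwara, Sela]\label{q:FS}
Is $\xi(\Gamma)$ well-ordered for every linear group $\Gamma$ of exponential growth? Is it well-ordered for every lattice in a real or complex Lie group?
\end{que}

Fujiwara \cite{Fuj} extended the theorem to a class of acylindrically hyperbolic groups. He deduced it for lattices in simple Lie groups of rank one, and for the fundamental groups of closed orientable $3$-manifolds, with the exception of those with Sol geometry.

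In the opposite direction, $\xi(\Gamma)$ has no least element for the non-Hopfian free products of Sambusetti \cite{Sam} and for the groups of non-uniform exponential growth first built by Wilson \cite{Wil}. Neither mechanism is available for linear groups. Finitely generated linear groups are Hopfian, and their exponential growth is always uniform \cite{Osi,EMO,BG}. They are also equationally Noetherian, which is the algebraic property behind the proofs in \cite{FS,Fuj}.

We answer both parts of Question \ref{q:FS} in the negative. We state the principal cases here and leave the general statement to Section \ref{sc:setup}.

\begin{thm}\label{th:main}
There is $n_0$ such that the following holds for all $n\ge n_0$. Let $\Gamma$ be one of the groups
\begin{enumerate}
\item $\Z^2\rtimes_A\Z<\SL_3(\Z)$, where $A=\left(\begin{smallmatrix}0&-1\\1&n\end{smallmatrix}\right)$,
\item $\BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle<\GL_2(\Q)$,
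\item $\Z\wr\Z<\GL_2(\R)$.
\end{enumerate}
Then $\Gamma$ has a sequence of generating sets, each with fewer than $500$ elements, whose growth rates are strictly decreasing. In particular, $\xi(\Gamma)$ is not well-ordered.
\end{thm}

The groups in (1) are cocompact lattices in the Lie group Sol. So the exception in Fujiwara's result on $3$-manifolds cannot be removed. More precisely, we have the following.

\begin{cor}\label{cr:sol}
Every closed $3$-manifold with Sol geometry has a finite cover whose fundamental group $\Gamma$ is such that $\xi(\Gamma)$ is not well-ordered.
\end{cor}

For a hyperbolic group or a rank one lattice, even the union of the sets $\xi(H)$ over all finitely generated subgroups $H$ is well-ordered \cite{FS,Fuj}. By Theorem \ref{th:main}, this fails for $\SL_k(\Z)$ for every $k\ge3$.

The construction also covers complex Lie groups and fields of positive characteristic.

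\begin{thm}\label{th:other}
There is a cocompact lattice $\Gamma$ in a connected complex Lie group such that $\xi(\Gamma)$ is not well-ordered. For every prime $p$, there is also a finitely generated linear group over a field of characteristic $p$ with this property.
\end{thm}

We point out what is not proved here. Our examples are metabelian, and we make no claim about $\xi(\Gamma)$ for lattices in semisimple groups. Fujiwara and Sela also asked the weaker question whether $\xi(\Gamma)$ at least has a minimum, and we do not answer it. Our decreasing sequences do not approach the infimum of $\xi(\Gamma)$. Indeed, Bucher and Talambutsa \cite{BT} showed that the infimum is attained for $\BS(1,p)$ with $p$ prime, so for large $p$ this group has a minimal growth rate although $\xi(\BS(1,p))$ is not well-ordered.

\section{An overview of the paper}\label{sc:outline}

This section is informal, and the later proofs do not depend on it.

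\subsection{Ideas from the proof for $\Z\wr\Z$}

Rapaport and Varj\'u \cite{RV} study systems of affine maps $x\mapsto\lambda x+T_j(1,\tau)$, where the $T_j$ are linear forms. Their key step is to restrict the parameters to a curve $\tau=R(\lambda)$ and to treat the whole curve as a single self-similar system over a function field, whose contraction is the variable $X$. The entropy of such a system can be collected one coefficient at a time. In this way they prove that the entropy rate is lower semi-continuous in $R$ for the $X$-adic metric.

This suggests a similar question for growth rates. The group $\Z\wr\Z$ consists of affine maps over $\Z[X,X^{-1}]$, and a generating set whose translation parts depend linearly on $R$ is a system of the above kind. Its growth rate is a weighted, counting version of the entropy rate. Lower semi-continuity leaves room for convergence from above, and we arrange for this to happen along the curves $R=X^i$, $i\to\infty$. The setting resembles that of \cite{RV}, but we do not apply its theorems. We need the sign of an exponentially small difference, and this calls for an exact coefficientwise computation in place of entropy inequalities.

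When $R=X^i$, the coefficient of $X^x$ interacts with those of $X^{x\pm1}$ and $X^{x\pm i}$. So the coefficients sit on a graph $\cG_i$, which is the square lattice wound around a cylinder of circumference about $i$. As $i\to\infty$, the growth rate converges to a quantity defined on $\Z^2$. The model for this is Boyd's observation \cite{Boy} that the Mahler measure of $1+X+X^i$ tends to that of $1+X+Y$, and does so from both sides.

We design the generators so that the sign of the error can be determined. A generator placed at a vertex of $\cG_i$ may pay, at no extra cost, for part of a digit stored on one adjacent edge. If both ends of an edge offer to pay, the benefit is partly wasted. Counting group elements then comes down to the sum
\[
\sum_{\cM}(-\beta)^{|\cM|}
\]
over matchings $\cM$, for a small $\beta>0$. This is the monomer--dimer partition function of Heilmann and Lieb \cite{HL} with negative activity. Its value per vertex drops when the graph is replaced by a cover. For example, on a cycle of length $m$ the sum is $\lambda_+^m+\lambda_-^m$ with $\lambda_\pm>0$, and the $m$'th root of this decreases with $m$. In general, the drop can be read off from Godsil's tree of paths \cite{God}. Related covering inequalities were proved by Ruozzi \cite{Ruo} and Csikv\'ari \cite{Csi}. As $\Z^2$ covers $\cG_i$, the growth rates lie above their limit.

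\subsection{Ideas from the proof for the other groups}

The remaining groups are obtained by imposing a relation on $X$, such as $X=n$ or $X+X^{-1}=n$. This creates further coincidences between words. For large $n$ they occur only near coefficients of size comparable to $n$, and these are rare. The outcome is a monomer--dimer model perturbed by small weights on larger connected sets. We have no control over the signs of these weights.

This is the main difficulty. The perturbation is fixed once $n$ is chosen, whereas the effect that we want to detect tends to $0$ with $i$. Thus the covering inequality has to be proved for the perturbed model itself. We do this in Lemma \ref{lm:cover} by an induction that establishes a maximum principle and a Harnack inequality together.

\subsection{The organization of the paper}

Section \ref{sc:setup} defines the generating sets and states the general theorem. Section \ref{sc:aux} collects standard facts on polymer models, and Section \ref{sc:cover} proves the covering inequality. In Section \ref{sc:function} we compute word lengths over $\Z[X,X^{-1}]$. In Section \ref{sc:special} we impose the relation on $X$ and obtain a polymer model. The proofs are completed in Section \ref{sc:proofs}.

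\section{The general setup}\label{sc:setup}

Let $\cA=\Z[X,X^{-1}]$. We write its elements as $y=\sum_x y_xX^x$ and call the exponents $x$ sites. Intervals such as $[0,N)$ are sets of integers when they refer to sites, and $\cA_N$ is the set of $y\in\cA$ supported in $[0,N)$. For $P\in\cA$ we put
\[
\Gamma_P=(\cA/P\cA)\rtimes\langle t\rangle,\qquad tyt^{-1}=Xy,
\]
where $\langle t\rangle$ is infinite cyclic. Elements of $\cA$ and their images in $\Gamma_P$ are denoted in the same way.

\begin{dfn}
Let $d,n\ge1$. We say that $P\in\cA$ is $(d,n)$-dominated if
\[
P=n+\sum_{0<|j|\le d}q_jX^j\qquad\text{with}\qquad\sum|q_j|\le n/100.
\]
\end{dfn}

The light letters are the integers
\[
\pm1,\ \pm3,\ \pm5,\ \pm7,\ \pm9,\ \pm10,\ \pm41,\ \pm205,\ \pm1025.
\]
Given $R\in\cA$, the heavy letters are the elements
\begin{equation}\label{eq:heavy}
\pm2+41\delta,\quad \pm4+41\delta X,\quad \pm6+205\delta,\quad \pm8+205\delta R
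\end{equation}
of $\cA$, where $\delta\in\{-1,0,1\}$. We always take $R=X^i$ with $i\ge3$. Let $\cH_i$ be the set of heavy letters, and let $\cL$ consist of the identity, $t^{\pm1}$ and the light letters. The set
\[
S_i=\cL^2\cup\cH_i\cup t\cH_it^{-1}
\]
is symmetric, generates $\Gamma_P$ and has at most $21^2+48<500$ elements.

\begin{thm}\label{th:general}
For every $d\ge1$ there is $n_0$ such that the following holds. Suppose that $P=0$, or that $P$ is $(d,n)$-dominated with $n\ge n_0$. Then $e(\Gamma_P,S_i)$ converges as $i\to\infty$, and it is strictly larger than its limit for all sufficiently large $i$.
\end{thm}

We regard $\Z^2$ as the square lattice graph. For $M\ge1$ let
\[
\cG_{i,M}=\Z^2/\Z(Mi,-M).
\]
The map $(a,b)\mapsto a+ib$ identifies $\cG_i:=\cG_{i,1}$ with the graph on $\Z$ in which $x$ is adjacent to $x\pm1$ and $x\pm i$. It induces an $M$-fold covering $\pi:\cG_{i,M}\to\cG_i$.

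The rest of the main notation is listed below.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$\zeta$, $Z(\Lambda)$ & Activity and partition function, Sec.~\ref{sc:aux}\\
\hline
$\zeta^r$, $Z_M^r(N)$ & Truncated model on $\cG_{i,M}$, Sec.~\ref{sc:cover}\\
\hline
$\ell_x$, $u_\alpha$, $c_x$ & Digits of $y\in\cA$, Sec.~\ref{sc:function}\\
\hline
$\|y\|$ & Weighted length of $y$, Sec.~\ref{sc:function}\\
\hline
$\Sigma_N(z)$, $F_i(z)$ & Counting series and its rate, Sec.~\ref{sc:function}\\
\hline
\end{tabular}
\end{center}

\section{Auxiliary results on polymer models}\label{sc:aux}

Everything in this section is standard; see \cite{KP,SS}.

Consider a graph with degrees at most $4$. A polymer is a finite connected set of at least two vertices. At most $16^k$ polymers of size $k$ contain a given vertex, since each is traced out by a walk of length $2(k-1)$. An activity is a real function $\zeta$ on the polymers. It is $\e$-small if
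\[
|\zeta(U)|\le1/36\ \text{ for }|U|=2,\qquad |\zeta(U)|\le\e^{|U|}\ \text{ for }|U|\ge3.
\]
We always assume $\e\le10^{-3}$. For a finite set $\Lambda$ of vertices we put
\[
Z(\Lambda)=\sum\zeta(U_1)\cdots\zeta(U_m),
\]
where the sum is over all families, including the empty one, of pairwise disjoint polymers in $\Lambda$. We abbreviate $A\cup\{u\}$ and $A\sm\{u\}$ to $A+u$ and $A-u$. For $u\in\Lambda$ we have
\begin{equation}\label{eq:rec}
Z(\Lambda)=Z(\Lambda-u)+\sum_{u\in U\subset\Lambda}\zeta(U)Z(\Lambda\sm U).
\end{equation}

\begin{lem}\label{lm:ratio}
Let $\zeta$ be $\e$-small. Then $Z(\Lambda)>0$, and for all $B\subset\Lambda$,
\begin{equation}\label{eq:ratio}
2^{-|B|}\le Z(\Lambda\sm B)/Z(\Lambda)\le2^{|B|}.
\end{equation}
If $\zeta'$ is also $\e$-small and $Z'$ is its partition function, then
\begin{equation}\label{eq:lip}
|\log Z(\Lambda)-\log Z'(\Lambda)|\le\sum_{U\subset\Lambda}2^{|U|}|\zeta(U)-\zeta'(U)|.
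\end{equation}
\end{lem}

\begin{proof}
By induction on $|\Lambda|$ and \eqref{eq:rec},
\[
\Big|\frac{Z(\Lambda)}{Z(\Lambda-u)}-1\Big|\le\sum_{U\ni u}2^{|U|-1}|\zeta(U)|\le\frac8{36}+\sum_{k\ge3}(32\e)^k\le\frac12.
\]
This gives positivity and \eqref{eq:ratio}. The derivative of $\log Z(\Lambda)$ with respect to $\zeta(U)$ is $Z(\Lambda\sm U)/Z(\Lambda)$. Integrating along the segment from $\zeta$ to $\zeta'$ gives \eqref{eq:lip}.
\end{proof}

The next statement is the theorem of Koteck\'y and Preiss, with their auxiliary functions taken to be $|U|/2$ and $|U|/10$, and with clusters grouped according to their union.

\begin{thm}[\cite{KP}]\label{th:KP}
Suppose that $\sum_{U\ni u}|\zeta(U)|\exp(0.6|U|)\le1/2$ for every vertex $u$. Then there are numbers $\Phi(U)$, indexed by polymers and depending only on the values of $\zeta$ on subsets of $U$, such that
\[
\log Z(\Lambda)=\sum_{U\subset\Lambda}\Phi(U),\qquad \sum_{U\ni u}|\Phi(U)|\exp(|U|/10)\le\frac12
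\]
for all $\Lambda$ and $u$.
\end{thm}

The hypothesis holds for $\e$-small activities, because $(4/36)\exp(1.2)<0.37$ and the larger polymers contribute less than $0.01$.

\section{Cylinders have larger free energy than the plane}\label{sc:cover}

In this section we fix $\beta_0\in(0,1/36]$ and put $K=8/\beta_0$. We choose $\e=\e(\beta_0)\le10^{-3}$ so small that
\begin{equation}\label{eq:theta}
\theta:=(K+1)\sum_{k\ge3}\big(32\e(K+1)\big)^k\le\frac{\beta_0}{16}.
\end{equation}
In particular, $32\e(K+1)\le1/2$. We also fix a translation invariant $\e$-small activity $\zeta$ on $\Z^2$ that equals $-\beta$ on every edge, where $\beta\in[\beta_0,1/36]$.

Two distinct points in a fibre of $\Z^2\to\cG_{i,M}$ are at distance more than $Mi$. Hence this projection restricts to an isomorphism of induced graphs on every polymer with fewer than $Mi$ vertices. Conversely, by lifting a spanning tree, we see that every polymer of $\cG_{i,M}$ with fewer than $Mi$ vertices is such an image, and that its lift is unique once the lift of one vertex is given.

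For $3\le r\le Mi$ we can therefore define an activity $\zeta^r$ on $\cG_{i,M}$. On a polymer with fewer than $r$ vertices it is the value of $\zeta$ on a lift, and on all other polymers it is $0$. Let $Z_M^r(N)$ be its partition function on the set $\pi^{-1}[0,N)$, which has $MN$ vertices.

Our goal is the following result.

\begin{prp}\label{pr:cover}
There is $\varphi\in[-1/2,1/2]$, depending only on $\zeta$, such that the following holds for all $i$ that are large in terms of $\beta_0$. Let $d\ge1$. For each $N$, let $\zeta_N$ be a finitely supported $\e$-small activity on $\cG_i$ such that
\begin{enumerate}
\item $\zeta_N(V)=0$ unless $V$ meets $[0,N)$;
\item $\zeta_N(V)=\zeta^i(V)$ if $|V|<i$ and $V\subset[d,N-d)$.
\end{enumerate}
Let $\Xi_N$ be its partition function on a set containing all polymers of non-zero activity. Then
\[
\varphi<\limsup_{N\to\infty}\frac{\log\Xi_N}N\le\varphi+2\exp(-i/10).
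\]
\end{prp}

The heart of the proof is the comparison of $\cG_i$ with its finite covers.

\begin{lem}\label{lm:cover}
Let $g=(K+1)^{-i-2}$. For all $M\ge2$ and all $N$,
\[
\log Z_1^i(N)\ge\frac1M\log Z_M^i(N)+\frac{gN}2-O_i(1).
\]
\end{lem}

\begin{proof}
Write $Z$ and $\wt Z$ for the partition functions of $\zeta^i$ on $\cG_i$ and on $\cG_{i,M}$. Let $0\le x<N-i-1$ and $\Lambda=[x,N)$. Let $\wt\Lambda$ be the union of $\pi^{-1}[x+1,N)$ and a non-empty subset of $\pi^{-1}(x)$, and let $o$ be a point of that subset. We will prove
\begin{equation}\label{eq:step}
\frac{Z(\Lambda)}{Z(\Lambda-x)}\ge(1+g)\frac{\wt Z(\wt\Lambda)}{\wt Z(\wt\Lambda-o)}.
\end{equation}
The lemma follows by removing the vertices of $\pi^{-1}[0,N)$ one at a time, in increasing order of their projections, and multiplying the resulting inequalities. For the last $i+1$ fibres we use \eqref{eq:ratio} instead.

For $A\subset\wt\Lambda$ we put
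\[
\rho(A)=\frac{Z(\Lambda\sm\pi A)}{\wt Z(\wt\Lambda\sm A)}
\]
if $\pi$ is injective on $A$, and $\rho(A)=0$ otherwise. Then \eqref{eq:step} says that $\rho(\varnothing)\ge(1+g)\rho(\{o\})$.

\emph{Step 1: a linear equation for $\rho$.}
Let $u\in\wt\Lambda\sm A$. Suppose that $o\in A+u$ and that $\pi$ is injective on $A+u$. Let $V$ be a polymer with $|V|<i$ and $\pi u\in V\subset\Lambda\sm\pi A$, and let $U$ be its lift through $u$. Then $U\subset\wt\Lambda$, because $V$ can contain $x$ only if $u=o$. The lifts obtained in this way are exactly the polymers $U$ with $|U|<i$ and $u\in U\subset\wt\Lambda\sm A$ for which $\pi$ is injective on $A\cup U$. Thus \eqref{eq:rec} for $Z$ reads
\begin{align*}
\rho(A)\wt Z(\wt\Lambda\sm A)={}&\rho(A+u)\wt Z(\wt\Lambda\sm(A+u))\\
&+\sum_{u\in U\subset\wt\Lambda\sm A}\zeta^i(U)\rho(A\cup U)\wt Z(\wt\Lambda\sm(A\cup U)).
\end{align*}
We subtract $\rho(A+u)$ times the identity \eqref{eq:rec} for $\wt Z$, and obtain
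\begin{equation}\label{eq:linear}
\rho(A)-\rho(A+u)=\sum_{u\in U\subset\wt\Lambda\sm A}w_U\big(\rho(A+u)-\rho(A\cup U)\big),
\end{equation}
where $w_U=-\zeta^i(U)\wt Z(\wt\Lambda\sm(A\cup U))/\wt Z(\wt\Lambda\sm A)$. By \eqref{eq:ratio} and \eqref{eq:theta},
\begin{equation}\label{eq:w}
w_U\ge\frac{\beta_0}4\ \text{ for }|U|=2,\qquad \sum_{U\ni u,\ |U|\ge3}|w_U|(K+1)^{|U|+1}\le\theta.
\end{equation}

\emph{Step 2: monotonicity and a Harnack inequality.}
We claim that the following hold for every $A$ with $o\in A\subset\wt\Lambda$.
\begin{enumerate}
\item[(a)] $\rho(A+u)\le\rho(A)$ for all $u\in\wt\Lambda\sm A$.
\item[(b)] For all adjacent $u,v\in\wt\Lambda\sm A$,
\[
\rho(A+u)-\rho(A+u+v)\le K\big(\rho(A)-\rho(A+u)\big).
\]
\end{enumerate}
There is nothing to prove for $A=\wt\Lambda$. We argue by downward induction and assume both statements for all proper supersets of $A$.

Let $m$ be the largest of the numbers $\rho(A)$ and $\rho(A+v)$, $v\in\wt\Lambda\sm A$. For $B\subset\wt\Lambda\sm A$ put $G(B)=m-\rho(A\cup B)$. By the induction hypothesis (a), $G$ is non-negative and increasing on non-empty sets. Let $|B|\ge2$, and let $v\in\wt\Lambda\sm(A\cup B)$ be adjacent to some $u\in B$. Applying (b) to $A\cup(B-u)$, we get
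\[
G(B+v)-G(B)\le K\big(G(B)-G(B-u)\big),
\]
and hence
\begin{equation}\label{eq:harnack}
G(B+v)\le(K+1)G(B).
\end{equation}

Let $u\in\wt\Lambda\sm A$ be such that $\pi$ is injective on $A+u$. Put $G_1=G(\{u\})$. Let $G_2$ be the maximum of $G(\{u,v\})$ over the neighbours $v\in\wt\Lambda\sm A$ of $u$, with $G_2=G_1$ if there are none. A polymer $U\ni u$ can be built from an edge at $u$ by adding adjacent vertices one at a time. So \eqref{eq:harnack} gives
\[
0\le G(U)-G_1\le(K+1)^{|U|}G_2
\]
for each $U$ in \eqref{eq:linear}. Together with \eqref{eq:w}, this yields
\begin{equation}\label{eq:max}
\rho(A)-\rho(A+u)\ge\frac{\beta_0}4(G_2-G_1)-\theta G_2.
\end{equation}

Suppose that (a) fails. Then there is $u$ with $\rho(A+u)=m>\rho(A)$. For this $u$, the map $\pi$ is injective on $A+u$ and $G_1=0$. The right side of \eqref{eq:max} is then non-negative and the left side is negative, a contradiction.

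Thus (a) holds and $m=\rho(A)$. The left side of \eqref{eq:max} is now $G_1$, so
\[
G_2-G_1\le\frac{1+\theta}{\beta_0/4-\theta}\,G_1\le KG_1.
\]
This is (b) when $\pi$ is injective on $A+u$. Otherwise the left side of (b) is $0$, and (b) follows from (a). The induction is complete.

\emph{Step 3: the gain.}
Take $A=\{o\}$, so that $G(B)=\rho(\{o\})-\rho(B+o)$. Now that (b) is known for $A$ itself, \eqref{eq:harnack} holds for $|B|=1$ as well. Write $o_{a,b}$ for the translate of $o$ by $(a,b)$, and put $G_*=G(\{o_{1,0}\})$.

The only neighbours of $o$ in $\wt\Lambda$ are $o_{1,0}$ and $o_{0,1}$. If $U$ is a polymer with $o\in U\subset\wt\Lambda$, then every component of $U-o$ contains one of them. Hence
\[
(U-o)\cup\{o_{1,0},o_{1,1},o_{0,1}\}
\]
is a connected subset of $\wt\Lambda-o$ with at most $|U|+2$ elements. It follows that $0\le G(U-o)\le(K+1)^{|U|+1}G_*$. We apply \eqref{eq:linear} with the empty set and $u=o$, and use \eqref{eq:w}, to get
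\[
\rho(\varnothing)-\rho(\{o\})\ge(\beta_0/4-\theta)G_*\ge G_*/K.
\]

Finally, consider $B=\{o_{1,0},o_{2,0},\ldots,o_{i+1,0},o_{1,1}\}\subset\wt\Lambda-o$. This set is connected. The points $o_{i+1,0}$ and $o_{1,1}$ are distinct, as $M\ge2$, and both project to $x+i+1$. Hence $\rho(B+o)=0$, and
\[
\rho(\{o\})=G(B)\le(K+1)^{i+1}G_*.
\]
The last two displays give \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cover}]
Apply Theorem \ref{th:KP} to $\zeta$, and put
\[
\varphi=\sum_{U\ni0}\Phi(U)/|U|.
\]
Then $|\varphi|\le1/2$. Next apply the theorem to $\zeta^{Mi}$ on $\cG_{i,M}$, and distribute each term $\Phi(U)$ equally among the vertices of $U$. For all but $O_{M,i}(1)$ vertices of $\pi^{-1}[0,N)$, the terms with $|U|<Mi$ are the same as those in $\varphi$. The remaining terms are bounded by the theorem, so
\begin{equation}\label{eq:local}
\Big|\frac{\log Z_M^{Mi}(N)}{MN}-\varphi\Big|\le\exp(-Mi/10)+O_{M,i}(1/N).
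\end{equation}

Put $\tau_i=\sum_{k\ge i}(32\e)^k\le2^{1-i}(K+1)^{-i}$. Only $O_{i,d}(1)$ polymers of size less than $i$ meet $[0,N)$ without lying in $[d,N-d)$. Therefore \eqref{eq:lip} gives
\begin{align*}
|\log\Xi_N-\log Z_1^i(N)|&\le N\tau_i+O_{i,d}(1),\\
|\log Z_M^{Mi}(N)-\log Z_M^i(N)|&\le MN\tau_i.
\end{align*}
The upper bound in the proposition follows from the first of these and \eqref{eq:local} with $M=1$. Using both, together with Lemma \ref{lm:cover} and \eqref{eq:local}, we get
\[
\liminf_{N\to\infty}\frac{\log\Xi_N}N\ge\varphi+\frac g2-2\tau_i-\exp(-Mi/10)
\]
for every $M\ge2$. We let $M\to\infty$ and note that $g>4\tau_i$ when $i$ is large.
\end{proof}

\section{Word lengths over the function field}\label{sc:function}

In this section we find the cost of writing an element of $\cA$ in terms of letters, and we relate it to the growth rate. We fix $i\ge3$.

To place a letter $a$ at the site $x$ means to take $X^xa$. Light letters have weight $1$ and heavy letters have weight $2$. For $y\in\cA$, let $\|y\|$ be the least total weight of a collection of placed letters with sum $y$.

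Each coefficient of $y$ has a unique expansion in integers
\[
y_x=\ell_x+41u_{x,1}+205u_{x,2}+1025c_x,\qquad |\ell_x|\le20,\quad |u_{x,1}|,|u_{x,2}|\le2.
\]
We call $\ell_x$ the label of $x$. We denote the edges $\{x-1,x\}$ and $\{x-i,x\}$ of $\cG_i$ by $(x,1)$ and $(x,2)$, so that every edge $\alpha$ carries a digit $u_\alpha$. We say that $x$ points to the edge
\[
(x,1),\quad(x+1,1),\quad(x,2),\quad(x+i,2)
\]
if $|\ell_x|$ equals $2$, $4$, $6$, $8$, respectively. These are the four edges at $x$, and the digit on each is the one altered by the $\delta$-part of the corresponding letter in \eqref{eq:heavy}. A site points to at most one edge. Let $j_\alpha\in\{0,1,2\}$ be the number of sites pointing to $\alpha$.

Put $\psi(0)=0$, $\psi(\ell)=1$ for $|\ell|\in\{1,3,5,7,9,10\}$, and $\psi(\ell)=2$ for all other $|\ell|\le20$. Each such $\ell$ is a sum of $\psi(\ell)$ light letters of absolute value at most $10$. We write $s^+=\max\{s,0\}$.

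\begin{lem}\label{lm:norm}
For every $y\in\cA$,
\begin{equation}\label{eq:norm}
\|y\|=\sum_x\big(\psi(\ell_x)+|c_x|\big)+\sum_\alpha(|u_\alpha|-j_\alpha)^+.
\end{equation}
If $y\in\cA_N$, this weight is achieved by letters placed in $[0,N)$.
\end{lem}

\begin{proof}
Place one heavy letter at each site that points to an edge. Choose the values of $\delta$ so that they supply $\min\{|u_\alpha|,j_\alpha\}$ units of each digit $u_\alpha$, and use light letters for everything else. This achieves the right side of \eqref{eq:norm}, with letters in $[0,N)$ if $y\in\cA_N$.

For the converse, take a representation of $y$ of least weight, and among those one with fewest heavy letters. Call a letter a label letter if it is heavy or has absolute value at most $10$. Its label part is what remains after deleting the $\delta$-part, if there is one, and it lies in $[-10,10]$.

Suppose that a site carries $k\ge2$ label letters, $b$ of them heavy. Their weight is $k+b$. Write the sum of their label parts as $\ell+41\kappa$ with $|\ell|\le20$. Then $|\kappa|\le(10k+20)/41<k-1$. We can replace these letters by $\psi(\ell)$ light label letters, $|\kappa|$ letters $\pm41$, and at most $b$ light letters that account for the $\delta$-parts. The new weight is at most $2+(k-2)+b=k+b$. By the choice of the representation, $b=0$.

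We make this replacement at all such sites. Afterwards the label parts at each site $x$ add up to a number in $[-20,20]$. This number is $\ell_x$, because all other contributions to $y_x$ are multiples of $41$. So the label letters at $x$ have weight at least $\psi(\ell_x)$, and at most $j_\alpha$ heavy letters contribute to the digit of an edge $\alpha$.

Let $a_1,a_2,a_3$ be the numbers of letters $\pm41$, $\pm205$, $\pm1025$ at $x$. Then $(y_x-\ell_x)/41=s_1+5s_2+25s_3$ with
\[
|s_1|\le a_1+j_{x,1},\qquad|s_2|\le a_2+j_{x,2},\qquad|s_3|\le a_3.
\]
If $s=u+5\kappa$ with $|u|\le2$, and $0\le j\le2$, then
\[
(|s|-j)^+\ge(|u|-j)^++|\kappa|.
\]
Indeed, this is trivial for $\kappa=0$, and otherwise $|s|\ge5|\kappa|-2\ge|\kappa|+2$. We apply this to $s_1=u_{x,1}+5\kappa_1$ and to $s_2+\kappa_1=u_{x,2}+5\kappa_2$, and use $s_3+\kappa_2=c_x$. We obtain
\begin{align*}
a_1&\ge(|u_{x,1}|-j_{x,1})^++|\kappa_1|,\\
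a_2+|\kappa_1|&\ge(|u_{x,2}|-j_{x,2})^++|\kappa_2|,\\
a_3+|\kappa_2|&\ge|c_x|.
\end{align*}
Adding these and summing over $x$ completes the proof.
\end{proof}

We record a consequence. The number $|c_x|$ differs from $|y_x|/1025$ by at most $1/2$. Apart from $|c_x|$, the coefficient $y_x$ affects five terms of \eqref{eq:norm}, each with values in $[0,2]$. Hence, if $y$ and $y'$ differ in at most $k$ coefficients, then
\begin{equation}\label{eq:coarse}
\Big|\|y'\|-\|y\|-\frac1{1025}\sum_x\big(|y'_x|-|y_x|\big)\Big|\le11k.
\end{equation}

We order $\cA$ by declaring an element positive if its lowest non-zero coefficient is positive, and we order $\Z\times\cA$ lexicographically. We call $y\in\cA_N$ reduced if $(\|y\|,y)$ is least among all elements of $\cA_N$ congruent to $y$ modulo $P$. Each congruence class in $\cA_N$ has exactly one reduced element. For $z\in(0,1)$ we put
\[
\Sigma_N(z)=\sum_{y\in\cA_N\text{ reduced}}z^{\|y\|},\qquad F_i(z)=\log z+\limsup_{N\to\infty}\frac{\log\Sigma_N(z)}N.
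\]
These are finite by \eqref{eq:norm}. The next lemma rests on the familiar description of geodesics in wreath products; compare \cite{Par}.

\begin{lem}\label{lm:growth}
If $F_i(z)>0$, then $e(\Gamma_P,S_i)\ge z^{-2}$. If $F_i(z)<0$, then $e(\Gamma_P,S_i)\le z^{-2}$.
\end{lem}

\begin{proof}
Let $y\in\cA_N$. By Lemma \ref{lm:norm}, we have $yt^N=w_0tw_1t\cdots w_{N-1}t$, where the $w_x$ are products of letters of total weight $\|y\|$. Group the factors that belong to $\cL$ into consecutive pairs. Any heavy letter standing inside a pair can be moved in front of the pair, and then it lies in $\cH_i\cup t\cH_it^{-1}$. So the word length of $yt^N$ with respect to $S_i$ is at most $(N+\|y\|+1)/2$. The elements $yt^N$ with $y\in\cA_N$ reduced are distinct, whence
\[
\sum_{h\in\Gamma_P}z^{2|h|_{S_i}}\ge z\sum_Nz^N\Sigma_N(z).
\]
If $F_i(z)>0$, this diverges, which proves the first claim.

Now consider a product of $L$ elements of $S_i$. Let $N_0$ be the number of occurrences of $t^{\pm1}$ in its factors from $\cL^2$. The letters that occur have total weight at most $2L-N_0$, and they are placed in an interval of $N_0+2$ sites. So the product equals $(X^ay)t^b$, where $|a|,|b|\le2L$, $y\in\cA_N$ with $N=N_0+i+2$, and $\|y\|\le2L-N_0$. We may take $y$ to be reduced. Therefore
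\[
|S_i^L|\le(4L+1)^2z^{-2L-i-2}\sum_Nz^N\Sigma_N(z).
\]
If $F_i(z)<0$, the series converges, which proves the second claim.
\end{proof}

\section{Specializing the variable}\label{sc:special}

In this section we express $\Sigma_N(z)$ through a polymer model of the kind considered in Section \ref{sc:cover}. We restrict $z$ to the interval $I=[1/200,2/3]$.

The sums $E_j=\sum_{|u|\le2}z^{(|u|-j)^+}$ are
\[
E_0=1+2z+2z^2,\qquad E_1=3+2z,\qquad E_2=5.
\]
We put
\[
D_1=1+12z+20z^2+8z^2\frac{E_1}{E_0},\qquad D_2=\frac{1+z}{1-z},\qquad\Pi(z)=D_1D_2E_0^2,
\]
and
\[
\gamma=1-\frac{E_0E_2}{E_1^2}=\frac{2(1-z)(2+3z)}{(3+2z)^2},\qquad p=\frac{2z^2E_1}{E_0D_1},\qquad\beta=\gamma p^2.
\]
Then $0<\gamma\le4/9$ and $0<p\le1/4$, so $0<\beta\le1/36$. Let $\beta_0$ be the minimum of $\beta$ on $I$, and let $\e=\e(\beta_0)$ be as in Section \ref{sc:cover}. These are absolute constants.

\begin{prp}\label{pr:polymer}
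For every $d\ge1$ there is $n_0$ such that the following holds. Let $P=0$, or let $P$ be $(d,n)$-dominated with $n\ge n_0$, and let $z\in I$. Then there is a translation invariant $\e$-small activity $\zeta$ on $\Z^2$, equal to $-\beta$ on edges, with the following property. For all $i\ge3$ and $N>2d$, there is an activity $\zeta_N$ as in Proposition \ref{pr:cover} such that
\[
3^{-i}\,\Pi(z)^N\Xi_N\le\Sigma_N(z)\le\Pi(z)^N\Xi_N.
\]
\end{prp}

We first show that being reduced is a local condition. If $P\ne0$, let $J$ be the set of $x$ with $X^xP\in\cA_N$. This is an interval with $[d,N-d)\subset J\subset[0,N)$. By considering lowest and highest terms, we see that $Ps\in\cA_N$ if and only if $s$ is supported in $J$. If $P=0$, we put $J=\varnothing$, and every $y$ is reduced.

Given $y\in\cA_N$, we call a site $x$ large if $|y_x|\ge n/4$. We say that $s\in\cA$ improves $y$ if
\[
\Delta(s)=\big(\|y+Ps\|-\|y\|,\,Ps\big)
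\]
is negative in the ordered group $\Z\times\cA$. For $W\subset J$, let $g_W(y)=0$ if $y$ is improved by some $s$ supported on the large sites of $W$, and let $g_W(y)=1$ otherwise.

\begin{lem}\label{lm:reduced}
If $n$ is large in terms of $d$, then $y\in\cA_N$ is reduced if and only if $g_J(y)=1$.
\end{lem}

\begin{proof}
A reduced element cannot be improved by any $s$ supported in $J$. Conversely, suppose that $g_J(y)=1$.

If $|y_x|>0.6n$ for some $x\in J$, then adding one of $\pm X^xP$ lowers the sum of the absolute values of the coefficients by at least $0.19n$. It changes at most $2d+1$ coefficients, so by \eqref{eq:coarse} it lowers $\|y\|$. This is impossible, and hence $|y_x|\le0.6n$ on $J$.

The same bound holds for the reduced element $y'=y+Ps$ in the class of $y$. At a site where $|s_x|$ is maximal we get $0.99n|s_x|\le1.2n$, so all coefficients of $s$ lie in $\{-1,0,1\}$. If $s_x\ne0$, it follows that $|y_x|\ge0.99n-0.6n\ge n/4$. Thus $s$ is supported on large sites, so it does not improve $y$. Hence $y=y'$.
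\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:polymer}]
We define a random $y\in\cA_N$ through its digits. The $\ell_x$ and $c_x$, $x\in[0,N)$, are independent, with $\P(c_x=c)=z^{|c|}/D_2$ and
\[
\P(\ell_x=\ell)=\frac{z^{\psi(\ell)}}{D_1}\cdot
\begin{cases}E_1/E_0&\text{if }|\ell|\in\{2,4,6,8\},\\1&\text{otherwise.}\end{cases}
\]
A site of $[0,N)$ thus points to each of its edges with probability $p$. Given these variables, the digits of the $2N$ edges $(x,1)$, $(x,2)$ with $x\in[0,N)$ are independent, and $u_\alpha=u$ with probability $z^{(|u|-j_\alpha)^+}/E_{j_\alpha}$. We generate the last two digits $u_{x,1},u_{x,2}$ from the labels and an auxiliary variable attached to $x$. In this way, $y_x$ is a function of independent data attached to $x$ and its neighbours.

Let $1_\alpha$ be the indicator of $j_\alpha=2$. We have
\[
E_{j_\alpha}=E_0(E_1/E_0)^{j_\alpha}(1-\gamma1_\alpha).
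\]
Comparing with \eqref{eq:norm}, we find
\[
z^{\|y\|}=\Pi(z)^N(E_0/E_1)^{k(y)}\,\P(y)\prod_\alpha(1-\gamma1_\alpha),
\]
where $k(y)\le i$ is the number of sites pointing to an edge other than the above $2N$. Since $1\le E_1/E_0\le3$, Lemma \ref{lm:reduced} gives the required bounds with
\[
\Xi_N=\E\Big[g_J\prod_\alpha(1-\gamma1_\alpha)\Big].
\]
It remains to write this as a partition function.

Let $W^+$ be the set of sites within distance $d+2$ of $W$ in $\cG_i$. If $s$ is supported in $W$, then $Ps$ is supported within distance $d$ of $W$. Each term of \eqref{eq:norm} involves one site or two adjacent sites. Therefore $g_W$ depends only on the data attached to $W^+$. Moreover, if $W_1^+\cap W_2^+=\varnothing$ and $s_1,s_2$ are supported in $W_1,W_2$, then $\Delta(s_1+s_2)=\Delta(s_1)+\Delta(s_2)$. Hence $g_{W_1\cup W_2}=g_{W_1}g_{W_2}$.

Both properties are inherited by
\[
\widehat g_W=\sum_{W'\subset W}(-1)^{|W\sm W'|}g_{W'}.
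\]
We have $g_J=\sum_{W\subset J}\widehat g_W$, $\widehat g_\varnothing=1$ and $|\widehat g_W|\le2^{|W|}$. If some site of $W$ is not large, the terms of $\widehat g_W$ cancel in pairs. A large site has $|c_x|\ge n/4100-1$, so
\begin{equation}\label{eq:rare}
\E|\widehat g_W|\le(2\eta)^{|W|},\qquad\text{where }\eta=\P(|c_x|\ge n/4100-1).
\end{equation}
Note that $\eta\to0$ as $n\to\infty$, uniformly for $z\in I$.

A site points to at most one edge, so $1_\alpha1_{\alpha'}=0$ for distinct edges with a common end. Expanding the product, we get
\[
\Xi_N=\sum_{(W,\cM)}(-\gamma)^{|\cM|}\,\E\Big[\widehat g_W\prod_{\alpha\in\cM}1_\alpha\Big],
\]
where $W\subset J$ and $\cM$ is a matching in $[0,N)$. The support of $(W,\cM)$ is the union of the sets $\{x\}^+$, $x\in W$, and of the edges in $\cM$. We call the pair connected if the intersection graph of these sets is non-empty and connected. Pairs correspond bijectively to families of connected pairs with disjoint supports, and the summand factorizes over such a family by independence. So $\Xi_N$ is the partition function of the activity $\zeta_N$, where $\zeta_N(V)$ is the sum of the terms of the connected pairs with support $V$. Property (1) of Proposition \ref{pr:cover} is clear.

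We check that $\zeta_N$ is $\e$-small. A connected pair with $W=\varnothing$ is a single edge, and its term is $-\gamma p^2=-\beta$. In a connected pair with $W\ne\varnothing$, every edge of $\cM$ meets $W^+$. Its support $V$ therefore satisfies $5\le|V|\le C_d|W|$, where $C_d=2(2d+5)^2$. There are at most $2^{|V|}\cdot4^{|V|}$ pairs with support $V$. By \eqref{eq:rare},
\[
|\zeta_N(V)|\le8^{|V|}(2\eta)^{|V|/C_d}\le\e^{|V|}\qquad\text{for }|V|\ge3,
\]
provided $n$ is large in terms of $d$.

Finally, we define $\zeta$ by the same formulas on $\Z^2$. Here every site carries random data, and $W$ is any finite set (the empty set, if $P=0$). The shifts by $1$ and by $i$ are replaced by the shifts by $(1,0)$ and $(0,1)$, the polynomial $P$ acts along the first coordinate, and the sites $(a,b)$ are ordered first by $b$ and then by $a$. The difference $\|y+Ps\|-\|y\|$ is understood as the finite sum of the changes of the terms in \eqref{eq:norm}. This activity is translation invariant and does not depend on $i$. It is $\e$-small by the same estimate.

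Let $V\subset[d,N-d)$ be a polymer with $|V|<i$, and let $U\subset\Z^2$ be a lift. The projection $U\to V$ is an isomorphism of induced graphs that preserves the directions of edges. It also preserves the order of the sites, because first coordinates in $U$ differ by less than $i$. It therefore matches the connected pairs with support $U$ with those with support $V$. Corresponding terms are equal, since each depends only on the data attached to its support. This proves property (2).
\end{proof}

\section{Proofs of the main results}\label{sc:proofs}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Propositions \ref{pr:cover} and \ref{pr:polymer}, for each $z\in I$ there is $\varphi(z)\in[-1/2,1/2]$ such that the function
\[
F_\infty(z)=\log\big(z\Pi(z)\big)+\varphi(z)
\]
satisfies
\begin{equation}\label{eq:final}
F_\infty(z)<F_i(z)\le F_\infty(z)+2\exp(-i/10)
\end{equation}
for all $z\in I$ and all large $i$.

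As a function of $\log z$, the quantity $\log\Sigma_N(z)$ is convex and non-decreasing. So the same holds for $F_i(z)-\log z$, and by \eqref{eq:final} for $F_\infty(z)-\log z$. Hence $F_i$ and $F_\infty$ are strictly increasing, and they are continuous in the interior of $I$.

We have $\Pi(1/100)<2$ and $\Pi(1/2)>100$. Thus $F_\infty(1/100)<0<F_\infty(1/2)$, and the same is true of $F_i$ for large $i$. Let $z_\infty$ and $z_i$ be the unique zeros of these functions. By \eqref{eq:final}, $z_i<z_\infty$ and $z_i\to z_\infty$. Lemma \ref{lm:growth} gives $e(\Gamma_P,S_i)=z_i^{-2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The three groups are $\Gamma_P$ for $P=n-X-X^{-1}$, $P=n-X$ and $P=0$. The first two polynomials are $(1,n)$-dominated when $n\ge200$. A convergent sequence that stays strictly above its limit has a strictly decreasing subsequence, so we conclude by Theorem \ref{th:general}.
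\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:sol}]
A closed Sol manifold is finitely covered by a torus bundle with hyperbolic monodromy in $\SL_2(\Z)$; see \cite{Sco}. Some power $A$ of the monodromy has trace $n\ge n_0$. For $0\ne v\in\Z^2$, the subgroup $\Z v+\Z Av$ has finite index in $\Z^2$ and is invariant under $A^{\pm1}$. The matrix of $A$ in the basis $v,Av$ is the one in Theorem \ref{th:main}(1). So that group has finite index in the fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:other}]
Let $P=n+X^2+X^{-2}$ with $n$ large. It has four distinct roots $\lambda^{\pm1}$, $\overline\lambda{}^{\pm1}$, where $\lambda$ is purely imaginary and $|\lambda|>1$. Hence $y\mapsto(y(\lambda),y(\lambda^{-1}))$ maps $\cA/P\cA$ isomorphically onto a lattice in $\C^2$. Let $w\in\C$ act on $\C^2$ by the diagonal matrix with entries $\exp(w)$ and $\exp(-w)$. Then
\[
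(\cA/P\cA)\rtimes\big(\Z\log\lambda+2\pi\sqrt{-1}\,\Z\big)\cong\Gamma_P\times\Z
\]
is a cocompact lattice in $\C^2\rtimes\C$. Adding the two generators of the factor $\Z$ to $S_i$ does not change the growth rate, so Theorem \ref{th:general} gives the first claim.

For the second claim, take $P=p^k$ with $k$ large, so that $\Gamma_P=(\Z/p^k\Z)\wr\Z$. Theorem \ref{th:general} applies to this group. Let $\mathbf K={\bf F}_p(T)$. Sending $X$ to the Teichm\"uller representative of $T$ embeds $\cA/p^k\cA$ in the ring $W_k(\mathbf K)$ of Witt vectors of length $k$. So $\Gamma_P$ embeds in $W_k(\mathbf K)\rtimes\mathbf K^*$. This is the group of $\mathbf K$-points of an affine algebraic group, and hence it is linear over $\mathbf K$.
\end{proof}

\end{document}
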